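\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title[Discrete Deformation of Finite Quantum Groups]
{A Short Proof of Wang's Deformation Theorem for Finite Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{DF}{Definition}[section]
\newtheorem{PROP}[DF]{Proposition}
\newtheorem{THM}[DF]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{Q.E.D.}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of S.~Wang's theorem that the Rieffel
type deformation of a finite quantum group along an abelian subgroup is a
finite quantum group containing that subgroup. The proof uses only the Hopf
algebra axioms and the eigenspace decomposition for a finite abelian group,
and it does not require skew-symmetry. We also determine when the involution
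and the coinverse can be left undeformed, and give an example of order $12$
in which they cannot.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel's quantization by actions of vector spaces \cite{Rf6} turns a compact
Lie group with a toral subgroup into a compact quantum group \cite{Rf8}, and
it applies to compact quantum groups as well \cite{W4}. A discrete version
was found by Wang \cite{W}. His main result (Theorem 3.2 there) starts from
a finite quantum group $A$, an abelian subgroup $T$ and a skew-symmetric
automorphism $S$ of $T$. It asserts that $A$, with a deformed product
$\times_J$ and its old coproduct, is again a finite quantum group having $T$
as a subgroup. The original proof builds the norm on a Hilbert module and
checks the axioms by changes of variables in sums over as many as eight
copies of $T$.

The purpose of this paper is to prove the theorem with almost no computation.
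Let $\alpha_{s,u}$ be the two-sided translation, which on an ordinary group
sends $f(x)$ to $f(s^{-1}xu)$. If its eigenspaces $A_{p,q}$ are labelled by
means of $S$, the definition of the deformed product reads
\[
a\times_J b=a\,\alpha_{p,q}(b),\qquad a\in A_{p,q},\ b\in A .
\]
So a new left multiplication is an old one times a unitary operator, and this
gives associativity, the unit, the involution and the $C^*$-norm together.
The coproduct $\Phi$ is handled by the identity
\[
(\alpha_{s,r}\otimes\alpha_{r,u})\Phi=\Phi\,\alpha_{s,u},
\]
which on a group says that $(s^{-1}xr)(r^{-1}yu)=s^{-1}xyu$. Applied to $a$,
it tells us the degrees occurring in $\Phi(a)$. Applied to $b$, it then
gives $\Phi(a)\times_J\Phi(b)=\Phi(a\times_Jb)$.

Two other routes to the theorem can be assembled from the literature. The
first is to recognize $\times_J$ as a $2$-cocycle twist and to invoke the
general theory of twisting \cite{Dr,Doi,EV}. The version for $*$-algebras,
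with twisted involution and coinverse, is set out in \cite[Sect.~3]{BY}.
This route leaves the Hopf algebra axioms to the general theorem, and it
needs a further argument for the $C^*$-norm: duality, the Haar measure, or
an embedding into a tensor product with two twisted group algebras. The
second route, the most elementary one known to us, is the twisting of
bigraded Hopf algebras due to Artin--Schelter--Tate \cite{AST} and
Hodges--Levasseur--Toro \cite[Sect.~2]{HLT}. There one converts $\times_J$
by Fourier inversion into a bicharacter twist, and checks the axioms by
cancelling scalars that depend on the degrees of both factors. The norm
must again be constructed separately. The proof below needs no conversion,
no cocycle identity and no auxiliary algebra, and it quotes no theorem on
twisting, duality, Haar measures or representations.

The devices we use are not new. The bigrading is that of \cite{AST,HLT}.
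Products of the form $a\,\alpha_h(b)$ are Zhang twists \cite{Z}. The
operators in Sect.~2 are a finite form of those of Connes and Landi
\cite{CL} and of warped convolutions \cite{BLS} (cf.\ also the crossed
product approach of Kasprzak \cite{K}). Closest to our argument is the
graded twisting of Bichon, Neshveyev and Yamashita \cite{BNY} (see also
\cite{H}), which makes a Zhang twist into a Hopf algebra provided that
$\Phi(A_h)\subset A_h\otimes A_h$ and that the $\alpha_h$ are Hopf algebra
automorphisms. In general neither condition holds in Wang's setting. Our
contribution is the observation that the one identity displayed above
replaces both.

The paper is arranged as follows. Sect.~2 treats the deformed algebra, and
Sect.~3 proves the main result, Theorem~\ref{main}, for an arbitrary
automorphism $S$. The involution and coinverse obtained there are the
original ones, as in \cite{W}, whenever $\pair{St}{t}=1$ for all $t$. When
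$|T|$ is even, skew-symmetry does not imply this condition. In Sect.~4,
which is not needed for the proof, we show that any change our formulas
make in that case is unavoidable.

\medskip\noindent
{\em A Convention on Terminology}:
A {\em finite quantum group} is a finite dimensional $C^*$-algebra $A$ which
is a Hopf algebra, whose coproduct $\Phi$ and counit $\epsilon$ are
$*$-homomorphisms, and whose coinverse (antipode) satisfies $\kappa^2=\id$
(cf.\ \cite{KP}). As in every Hopf $*$-algebra, $\kappa$ reverses products
and coproducts and satisfies $\kappa(\kappa(a)^*)^*=a$, so here it commutes
with $*$. A finite group $T$ is a {\em subgroup} of $A$ if we are given a
surjective Hopf $*$-algebra morphism $\pi\colon A\to C(T)$. Abelian groups
are written additively. A {\em Pontryagin pairing} on such a group is a
nondegenerate bicharacter $\pair{\cdot}{\cdot}$ with values in the circle.

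\section{Deformation of algebras via left multiplication operators}

Let $H$ be a finite abelian group with a Pontryagin pairing, let $J$ be any
automorphism of $H$, and let $\alpha$ be an action of $H$ by
$*$-automorphisms on a finite dimensional $C^*$-algebra $A$.

\begin{DF}[{\cite[Definition 2.1]{W}}]
We write $A_J$ for the vector space $A$ with the {\bf deformed product}
\begin{equation}\label{def}
a\times_J b=\frac1{|H|}\sum_{g,h\in H}\pair{Jg}{h}\,\alpha_g(a)\,\alpha_h(b).
\end{equation}
\end{DF}

Every character of $H$ has the form $g\mapsto\overline{\pair{Jg}{h}}$ for
exactly one $h\in H$. So $A$ is the direct sum of the eigenspaces
\[
A_h=\{a\in A\mid \alpha_g(a)=\overline{\pair{Jg}{h}}\,a
\text{ for all }g\in H\},
\]
and clearly $A_hA_k\subset A_{h+k}$, $A_h^*=A_{-h}$ and $1\in A_0$. The
projection onto $A_h$ is $|H|^{-1}\sum_g\pair{Jg}{h}\alpha_g$, which is just
the sum over $g$ in \eqref{def}. Thus the definition says that
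\begin{equation}\label{prod}
a\times_J b=a\,\alpha_h(b),\qquad a\in A_h,\ b\in A.
\end{equation}
Define a linear map $\nu$ and a conjugate linear map $\star$ on $A$ by
\begin{equation}\label{nu}
\nu(a)=\alpha_{-h}(a)=\pair{Jh}{h}\,a\quad(a\in A_h),
\qquad\quad b^\star=\nu(b)^*\quad(b\in A).
\end{equation}

\begin{PROP}\label{alg}
With the involution $\star$, the algebra $A_J$ is a $C^*$-algebra with
unit $1$.
\end{PROP}

\begin{proof}
Average a faithful state of $A$ over $H$ to get an invariant faithful state
$\tau$, and give $A$ the inner product $\tau(x^*y)$. Each $\alpha_h$ is then
unitary, and the operators $\ell_a(x)=ax$ satisfy $\ell_a^*=\ell_{a^*}$ and
$\alpha_h\ell_a=\ell_{\alpha_h(a)}\alpha_h$.

Put $L_a(x)=a\times_Jx$. By \eqref{prod}, $L_a=\ell_a\alpha_h$ for
$a\in A_h$. Hence, for $a\in A_h$ and $b\in A_k$,
\[
L_aL_b=\ell_{a\alpha_h(b)}\,\alpha_{h+k}=L_{a\times_Jb},
\qquad
L_a^*=\ell_{\alpha_{-h}(a^*)}\,\alpha_{-h}=L_{a^\star}.
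\]
Moreover $L_1=\id$, and the linear map $L$ is injective because $L_a(1)=a$.
So $L$ identifies $(A,\times_J,\star)$ with a unital $*$-algebra of operators
on a finite dimensional Hilbert space.
\end{proof}

\section{Deformation of finite quantum groups via two-sided translations}

Let $(A,\Phi,\epsilon,\kappa)$ be a finite quantum group with an abelian
subgroup $T$, given by $\pi\colon A\to C(T)$. Fix a Pontryagin pairing on $T$
and an automorphism $S$ of $T$, and put $\beta(s,t)=\pair{Ss}{t}$. Following
\cite{W}, we take $H=T\oplus T$ with the product pairing, $J=S\oplus(-S)$,
and, in Sweedler's notation,
\[
\alpha_{s,u}(a)=\chi_{-s}(a_{(1)})\,a_{(2)}\,\chi_u(a_{(3)}),
\qquad\text{where }\chi_t(a)=\pi(a)(t).
\]
The $\chi_t$ are $*$-characters of $A$ with
$(\chi_s\otimes\chi_t)\Phi=\chi_{s+t}$, $\chi_0=\epsilon$ and
$\chi_t\kappa=\chi_{-t}$. So $\alpha$ is an action of $H$ by
$*$-automorphisms, and for all $r,s,u\in T$,
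\begin{align}
(\alpha_{s,r}\otimes\alpha_{r,u})\Phi&=\Phi\,\alpha_{s,u},\label{a}\\
\pi\,\alpha_{r,r}&=\pi,\label{b}\\
\alpha_{s,u}\,\kappa&=\kappa\,\alpha_{u,s}.\label{c}
\end{align}
Indeed, in \eqref{a} the adjacent factors $\chi_r$ and $\chi_{-r}$ combine
to $\epsilon$. Identity \eqref{b} says that $\chi_{-r+t+r}=\chi_t$, and
\eqref{c} holds because $\kappa$ reverses the coproduct and
$\chi_t\kappa=\chi_{-t}$.

On the eigenspace $A_{p,q}$ of Sect.~2, the maps $\alpha_{s,u}$ and $\nu$ are
the scalars
\begin{equation}\label{scalars}
\alpha_{s,u}=\overline{\beta(s,p)}\,\beta(u,q),
\qquad\quad \nu=\beta(p,p)/\beta(q,q).
\end{equation}

\begin{THM}[{cf.\ \cite[Theorem 3.2]{W}}]\label{main}
The algebra $A_J$, with the coproduct $\Phi$ and counit $\epsilon$ of $A$,
is a finite quantum group, and the same map $\pi$ makes $T$ a subgroup of it.
Its involution is $a^\star=\nu(a)^*$ and its coinverse is
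$\kappa_J=\kappa\nu$. If $\pair{St}{t}=1$ for all $t\in T$, then $\nu=\id$,
so that these too are those of $A$.
\end{THM}

\begin{proof}
By Proposition~\ref{alg}, $A_J$ is a $C^*$-algebra. Its unit and its
coalgebra structure are those of $A$, and the last assertion is clear from
\eqref{scalars}. By linearity it is enough to check the remaining identities
for $a\in A_{p,q}$ and $b\in A$.

\smallskip
{\em The coproduct.} By \eqref{a}, the operator
$\alpha_{s,r}\otimes\alpha_{r,u}$ multiplies $\Phi(a)$ by
$\overline{\beta(s,p)}\beta(u,q)$. On $A_{p',k}\otimes A_{l,q'}$ it is the
scalar $\overline{\beta(s,p')}\beta(r,k-l)\beta(u,q')$. Since $s,r,u$ are
arbitrary and $\beta$ is nondegenerate, $\Phi(a)$ has no component there
unless $p'=p$, $k=l$ and $q'=q$. That is,
\begin{equation}\label{split}
\Phi(a)=\sum_{k\in T}X_k,\qquad X_k\in A_{p,k}\otimes A_{k,q}.
\end{equation}
Using \eqref{prod} in each factor of $A_J\otimes A_J$, and then \eqref{a}
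once more, we get
\[
\Phi(a)\times_J\Phi(b)
=\sum_kX_k\,(\alpha_{p,k}\otimes\alpha_{k,q})(\Phi(b))
=\Phi(a)\,\Phi(\alpha_{p,q}(b))=\Phi(a\times_Jb).
\]
By \eqref{scalars}, $\nu\otimes\nu$ multiplies every $X_k$ by
$\beta(p,p)/\beta(q,q)$. So $(\nu\otimes\nu)\Phi=\Phi\nu$, and $\Phi$
preserves $\star$.

\smallskip
{\em The subgroup and the counit.} By \eqref{b},
$\pi(a)=\beta(r,q-p)\pi(a)$ for all $r$. Hence
\begin{equation}\label{diag}
p=q\qquad\text{or}\qquad\pi(a)=0 .
\end{equation}
In either case, by \eqref{b} and \eqref{scalars},
\[
\pi(a\times_Jb)=\pi(a)\,\pi(\alpha_{p,q}(b))=\pi(a)\pi(b),
\qquad \pi(\nu(a))=\pi(a).
\]
So the surjective coalgebra map $\pi\colon A_J\to C(T)$ is a unital
$*$-homomorphism, and so is $\epsilon=\chi_0$.

\smallskip
{\em The coinverse.} For $x\in A_{p,k}$ and $y\in A_{k,q}$, formulas
\eqref{prod}, \eqref{nu} and \eqref{c} give
\[
x\times_J\kappa_J(y)=x\;\alpha_{p,k}\,\kappa\,\alpha_{-k,-q}(y)
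=x\;\kappa\,\alpha_{0,p-q}(y),
\]
and $k$ has disappeared. Let $m$ and $m_J$ be the multiplication maps of $A$
and $A_J$. By \eqref{split}, and \eqref{a} with $s=r=0$,
\[
m_J(\id\otimes\kappa_J)\Phi(a)
=m(\id\otimes\kappa)\Phi(\alpha_{0,p-q}(a))
=\epsilon(\alpha_{0,p-q}(a))1=\epsilon(a)1.
\]
The last equality is trivial if $p=q$. Otherwise both sides vanish by
\eqref{diag}, since $\alpha_{0,p-q}(a)$ is a multiple of $a$. Thus
$\kappa_J$ is a right inverse of $\id$ in the convolution algebra of linear
maps $A_J\to A_J$. That algebra is finite dimensional, so $\kappa_J$ is also
a left inverse, and is the coinverse of $A_J$. Finally, \eqref{c} gives
$\kappa(A_{p,q})\subset A_{-q,-p}$. Hence $\nu\kappa\nu=\kappa$ by
\eqref{scalars}, and $\kappa_J^2=\kappa^2=\id$.
\end{proof}

\noindent
{\em Remarks.}
(1). A finite dimensional $*$-algebra has at most one $C^*$-norm. So when
$\nu=\id$, Theorem~\ref{main} yields exactly the quantum group $A_J$ of
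\cite{W}, with all of its structure.

(2). In the dual picture, the deformation conjugates the coproduct $\Delta$
of the dual of $A$ by
$F=|T|^{-1}\sum_{s,t}\beta(s,t)\,\chi_s\otimes\chi_t$. It is stated in
\cite{W} that $F$ is not a $2$-cocycle. In fact it is one, which is why the
first route mentioned in the Introduction is available. To see this, write
$F=\sum_te_t\otimes\chi_t$, where the $e_t=|T|^{-1}\sum_s\beta(s,t)\chi_s$
are orthogonal idempotents. Then $(\id\otimes\Delta)F=F_{12}F_{13}$, and
symmetrically $(\Delta\otimes\id)F=F_{13}F_{23}$. These factors commute, so
$F_{12}\,(\Delta\otimes\id)F=F_{23}\,(\id\otimes\Delta)F$.

\section{A finite quantum group of order $12$}

Suppose now, as in \cite{W}, that the pairing on $T$ is symmetric and that
$S^t=-S$, so that $\beta(s,t)\beta(t,s)=1$. Then $t\mapsto\beta(t,t)$ is a
character of $T$ with values $\pm1$. Hence there is a unique $z\in T$ with
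\[
\beta(t,t)=\beta(z,t),\qquad t\in T,
\]
and $2z=0$. By \eqref{scalars} we have $\nu=\alpha_{z,z}$, which is
conjugation by $z$. We call $z$ {\em central} if $\alpha_{z,z}=\id$. Note
that $z=0$ when $|T|$ is odd, and also for the matrices
$S=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ used in the
explicit examples of \cite{W}.

\begin{PROP}\label{sign}
If $z$ is central, then $A_J$ is a finite quantum group with the involution
$*$ and coinverse $\kappa$ of $A$. If $z$ is not central, then no norm makes
$(A,\times_J,*)$ a $C^*$-algebra, and $\kappa$ is not a coinverse for $A_J$.
\end{PROP}

\begin{proof}
The first statement is Theorem~\ref{main} with $\nu=\id$. If $\nu\ne\id$,
then, as $\nu^2=\id$, there is $a\ne0$ with $\nu(a)=-a$. We then have
$a^*\times_Ja=-\,a^\star\times_Ja$. By Proposition~\ref{alg}, the spectrum
of this element in $A_J$ contains a negative number. The spectrum depends
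only on the product, so $*$ is not a $C^*$-involution on $A_J$. Also
$\kappa\ne\kappa\nu$, and a bialgebra has at most one coinverse.
\end{proof}

The second case does occur. Let $G$ be the alternating group on four letters,
and let $T\cong(\ZZ/2\ZZ)^2$ be its Klein subgroup, with the pairing
$\pair{s}{t}=(-1)^{s_1t_1+s_2t_2}$. The automorphism
\[
S=\begin{pmatrix}1&1\\1&0\end{pmatrix}
\]
satisfies $S^t=S=-S$. Here $\beta(t,t)=(-1)^{t_1}$ and $z=(0,1)$. Since
$\alpha_{z,z}(f)(x)=f(z^{-1}xz)$ and $G$ has trivial center, $z$ is not
central. So $C(G)_J$ is a finite quantum group of order $12$ containing $T$,
but it can keep neither the involution nor the coinverse of $C(G)$.

\medskip\noindent
{\em Remark.}
The proof in \cite{W} keeps $*$ and $\kappa$, and it tacitly uses
$\pair{Ss}{s}=1$, for instance in the substitution $t\mapsto t+s$ at the end
of the antipode computation. If skew-symmetry is read as including this
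condition, Theorem~\ref{main} gives Wang's theorem with $*$ and $\kappa$
unchanged. If it is read as $S^t=-S$ only, Theorem~\ref{main} still gives
the theorem as stated, and by Proposition~\ref{sign} it changes $*$ and
$\kappa$ only when they cannot be kept.

\end{document}
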